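\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]

\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\FAST}{\textsc{$k$-FAST}\xspace}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sd}{\mathbin{\triangle}}
\def\etal{{\em et al.}}

\title{Simpler Kernels for Feedback Arc Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A feedback arc set of a directed graph is a set of arcs that meets every directed cycle. The problem of deciding whether a tournament has such a set of size at most $k$ is called \FAST. Bessy, Fomin, Gaspers, Paul, Perez, Saurabh and Thomass\'e proved that, for every fixed $\epsilon>0$, it has a kernel with at most $(2+\epsilon)k$ vertices. Their proof packs arc-disjoint cycles in weighted contractions of the tournament and calls on a polynomial time approximation scheme. In this paper we give a short, self-contained proof that needs neither. A count of inversions replaces the cycle packing, and a shortest path computation guided by the in-degrees replaces the approximation scheme. With one further argument, the method removes the $\epsilon$ and gives a kernel with at most $2k$ vertices.
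\end{abstract}

\section{Introduction}

A \emph{tournament} is an orientation of a complete graph, and a \emph{feedback arc set} is a set of arcs whose deletion leaves no directed cycle. We study the following problem.

\begin{quote}
\textsc{$k$-Feedback Arc Set in Tournaments} (\FAST): The input is a tournament $T=(V,A)$ and an integer $k\ge 0$. Decide whether $T$ has a feedback arc set with at most $k$ arcs.
\end{quote}

The problem amounts to ranking the players of a round-robin competition with at most $k$ upsets, and its weighted version contains Kemeny rank aggregation~\cite{Kemeny}. It is NP-complete~\cite{Alon,CTY}. On the positive side, Kenyon-Mathieu and Schudy~\cite{KMS} gave a polynomial time approximation scheme (PTAS). Alon, Lokshtanov and Saurabh~\cite{ALS} gave an algorithm subexponential in $k$, and the running time was later lowered to $2^{O(\sqrt k)}n^{O(1)}$ for tournaments on $n$ vertices~\cite{Feige,KS,FP}.

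A \emph{kernel with $f(k)$ vertices} is a polynomial time algorithm that either decides an instance $(T,k)$ or replaces it by an equivalent instance $(T',k')$, where $k'\le k$ and $T'$ has at most $f(k)$ vertices. The first kernels for \FAST had $O(k^2)$ vertices~\cite{DGHNT,ALS}. Bessy \etal~\cite{BFG} reached $(2+\epsilon)k$ vertices for every fixed $\epsilon>0$. They take an ordering from the PTAS, cut it into intervals, and reverse the backward arcs between the intervals. To justify the reversal they place these arcs on arc-disjoint cycles. The cycles are built by one induction over weighted tournaments and lifted back through contractions by another. Paul, Perez and Thomass\'e~\cite{PPT} found a simpler argument, based on triangle packings and bipartite matchings, but it gives $4k$ vertices.

In this paper we prove the $(2+\epsilon)k$ bound from first principles (Theorem~\ref{thm:main}). We assign a weight to every ordered partition of the vertices and make two observations. First, a partition of weight $w$ yields an equivalent instance on at most $w$ vertices. The proof compares the partition with an arbitrary ordering and uses the fact that a connected graph on $m$ vertices has at least $m-1$ edges. Second, a partition of weight at most $(2+\epsilon)k$ is much easier to find than a nearly optimal ordering. The in-degrees locate most prefixes of an optimal ordering up to a few vertices, and the other prefixes can simply be skipped. We then show that local search finds a partition of weight at most $2k$. This gives a kernel with $2k$ vertices (Theorem~\ref{thm:2k}), a bound that to our knowledge is new.

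Several ingredients come from earlier work. The reduction rule, the density threshold at which it applies, and the merging of dense intervals are adapted from~\cite{BFG}; what is new there is the proof of soundness. That proof uses the standard fact that the components of the inversion graph of a permutation are intervals (see~\cite{KR}). The estimate of positions by in-degrees appears in the work of Coppersmith, Fleischer and Rudra~\cite{CFR} and of Feige~\cite{Feige}. Dynamic programming over a restricted family of prefixes is the basis of the exact algorithms in~\cite{Feige,KS,FP}. We prove every fact that we use.

Section~\ref{sec:prelim} defines the weight and explains how to minimize it. Section~\ref{sec:kernels} presents the reduction rule and the two kernels; the proof of the $(2+\epsilon)k$ bound is complete at the end of Section~\ref{sec:eps}. Section~\ref{sec:concl} contains closing remarks.

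\section{Preliminaries}
\label{sec:prelim}

Throughout, $T=(V,A)$ is a tournament on $n$ vertices. We write $d^-(v)$ for the in-degree of a vertex $v$, $T[X]$ for the tournament induced by $X\subseteq V$, and $\fas(T)$ for the minimum size of a feedback arc set of $T$.

An \emph{ordered partition} is a sequence $\cP=(V_1,\dots,V_l)$ of disjoint nonempty \emph{parts} with union $V$. Its \emph{prefixes} are the sets $V_1\cup\dots\cup V_i$ for $0\le i\le l$. An arc from $V_i$ to $V_j$ is \emph{forward} if $i<j$ and \emph{backward} if $i>j$; an arc inside a part is neither. The number of backward arcs is denoted by $b(\cP)$.

An \emph{ordering} is an ordered partition into singletons. Its backward arcs form a feedback arc set. Conversely, if $F$ is a feedback arc set, then a topological ordering of $T-F$ has all its backward arcs in $F$. Hence $\fas(T)$ is the minimum of $b(\pi)$ over all orderings $\pi$. We call $\pi$ \emph{optimal} if it attains this minimum.

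\begin{definition}
The \emph{core} $C(\cP)$ of an ordered partition $\cP$ is the union of its parts of size at least two. The \emph{weight} of $\cP$ is
\[
 w(\cP)=2\,b(\cP)+|C(\cP)|.
\]
\end{definition}

\begin{lemma}
\label{lem:path}
Let $\cX$ be a family of subsets of $V$ that contains $\emptyset$ and $V$. Among the ordered partitions with all prefixes in $\cX$, one of minimum weight can be found in time polynomial in $n$ and $|\cX|$.
\end{lemma}

\begin{proof}
Form an acyclic digraph on $\cX$ with an arc from $X$ to $Y$ whenever $X\subsetneq Y$. Its length is twice the number of arcs of $T$ from $V\setminus Y$ to $Y\setminus X$, plus $|Y\setminus X|$ if $|Y\setminus X|\ge2$. The paths from $\emptyset$ to $V$ are the sequences of prefixes of the partitions in question, and the length of a path is the weight of its partition. So it suffices to compute a shortest path.
\end{proof}

\section{Kernels for \FAST}
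\label{sec:kernels}

Both kernels use a single reduction rule, applied once. It concerns partitions of the following kind.

\begin{definition}
An ordered partition $(V_1,\dots,V_l)$ is \emph{sparse} if, for all $i<j$, at most $(j-i)/2$ of its backward arcs have both ends in $V_i\cup\dots\cup V_j$.
\end{definition}

\begin{polyrule}
\label{rule}
Given a sparse ordered partition $\cP$, reverse its backward arcs, delete the vertices outside its core, and decrease $k$ by $b(\cP)$. If $k$ becomes negative, answer \textsc{No}.
\end{polyrule}

\begin{lemma}
\label{lem:sound}
If $\cP=(V_1,\dots,V_l)$ is sparse, then $\fas(T)=b(\cP)+\sum_i\fas(T[V_i])$. Consequently, Rule~\ref{rule} preserves the answer.
\end{lemma}

\begin{proof}
Concatenating optimal orderings of the parts shows that $\fas(T)$ is at most the stated value. For the converse, let $\pi$ be any ordering. It has at least $\fas(T[V_i])$ backward arcs inside each $V_i$, so we must show that it has at least $b(\cP)$ backward arcs between distinct parts.

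Call an arc between distinct parts \emph{inverted} if it is backward for exactly one of $\cP$ and $\pi$. Let $G$ be the graph on $\{1,\dots,l\}$ in which $i$ and $j$ are adjacent if an inverted arc joins $V_i$ and $V_j$. Suppose that $i<h<j$ and that $ij$ is an edge, so that $\pi$ puts some $y\in V_j$ before some $x\in V_i$. A vertex of $V_h$ comes after $y$ or before $x$ in $\pi$, and hence $h$ is adjacent to $j$ or to $i$. It follows that the components of $G$ are intervals.

Let $\{i,\dots,j\}$ be a component. Since it is connected, at least $j-i$ inverted arcs have both ends in $V_i\cup\dots\cup V_j$. Since $\cP$ is sparse, at most $(j-i)/2$ of them are backward for $\cP$. Summing over the components, at most half of all inverted arcs are backward for $\cP$, and the others are backward for $\pi$. Thus $\pi$ has at least $b(\cP)$ backward arcs between distinct parts, which proves the formula.

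In the tournament $T'$ produced by the rule, every directed cycle lies inside a part. The deleted parts are singletons, so $\fas(T')=\sum_i\fas(T[V_i])=\fas(T)-b(\cP)$.
\end{proof}

Any partition can be made sparse without increasing its weight, which gives the following.

\begin{lemma}
\label{lem:reduce}
Given $(T,k)$ and any ordered partition $\cP$, in polynomial time we can either decide the instance or compute an equivalent instance $(T',k')$ with $k'\le k$ and at most $w(\cP)$ vertices.
\end{lemma}

\begin{proof}
If $\cP=(V_1,\dots,V_l)$ is not sparse, there are $i<j$ such that the number $c$ of backward arcs with both ends in $V_i\cup\dots\cup V_j$ satisfies $2c\ge j-i+1$. Merge $V_i,\dots,V_j$ into one part. This removes $c$ backward arcs and adds at most $j-i+1$ vertices to the core, so the weight does not increase. After at most $n$ merges we reach a sparse partition $\cP'$. Now apply Rule~\ref{rule}, which leaves $|C(\cP')|\le w(\cP')\le w(\cP)$ vertices.
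\end{proof}

\subsection{A kernel with $(2+\epsilon)k$ vertices}
\label{sec:eps}

It remains to find a partition of small weight. The ordering returned by the PTAS would serve, but the in-degrees are enough. For $0\le j\le n$ and an integer $t\ge1$, let
\[
 S_j=\{v\in V: d^-(v)<j\}
 \qquad\text{and}\qquad
 \cX_t=\{X\subseteq V: |X\sd S_j|<t\text{ for some }j\},
\]
where $\sd$ denotes symmetric difference. The family $\cX_t$ has at most $(n+1)^t$ members, and it contains $S_0=\emptyset$ and $S_n=V$.

\begin{lemma}
\label{lem:degree}
Some ordered partition with all prefixes in $\cX_t$ has weight at most $(2+4/t)\fas(T)$.
\end{lemma}

\begin{proof}
Let $\pi=v_1,\dots,v_n$ be an optimal ordering, and let $X_j=\{v_1,\dots,v_j\}$. We have $v_i\in X_j$ if and only if $j>i-1$, and $v_i\in S_j$ if and only if $j>d^-(v_i)$. So $v_i$ lies in $X_j\sd S_j$ for exactly $|d^-(v_i)-(i-1)|$ values of $j$. Moreover, $d^-(v_i)-(i-1)$ is the number of backward arcs entering $v_i$ minus the number leaving it. Every backward arc has two ends, and therefore
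\[
 \sum_{j=0}^n|X_j\sd S_j|=\sum_{i=1}^n|d^-(v_i)-(i-1)|\le 2\fas(T).
\]
Hence at most $2\fas(T)/t$ of the sets $X_j$ lie outside $\cX_t$.

Let $\cP$ be the ordered partition whose prefixes are the sets $X_j$ that lie in $\cX_t$. Its backward arcs are backward for $\pi$, so $b(\cP)\le\fas(T)$. A vertex $v_i$ belongs to its core only if $X_{i-1}$ or $X_i$ lies outside $\cX_t$, so $|C(\cP)|\le4\fas(T)/t$.
\end{proof}

We can now prove the theorem of Bessy \etal~\cite{BFG}.

\begin{theorem}
\label{thm:main}
For every fixed $\epsilon>0$, \FAST has a kernel with at most $(2+\epsilon)k$ vertices, computable in polynomial time.
\end{theorem}

\begin{proof}
Let $t=\lceil4/\epsilon\rceil$. By Lemma~\ref{lem:path}, in time $n^{O(t)}$ we find a partition $\cP$ of minimum weight among those with all prefixes in $\cX_t$. If $w(\cP)>(2+\epsilon)k$, then $\fas(T)>k$ by Lemma~\ref{lem:degree}, and we answer \textsc{No}. Otherwise we apply Lemma~\ref{lem:reduce} to $\cP$.
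\end{proof}

\subsection{A kernel with $2k$ vertices}
\label{sec:2k}

To remove the $\epsilon$, we replace the sets $S_j$ by the prefixes of a locally optimal ordering. Fix an ordering $\sigma$ and name the vertices $1,\dots,n$ in that order. For an ordering $\tau=\tau_1,\dots,\tau_n$, let $\Inv(\tau)$ be the set of arcs that are backward for exactly one of $\sigma$ and $\tau$. For $0\le j\le n$, let
\[
 \delta_j(\tau)=|\{i\le j:\tau_i>j\}|=|\{i>j:\tau_i\le j\}|.
\]
Thus $\delta_j(\tau)=0$ if and only if $\sigma$ and $\tau$ have the same prefix of size $j$.

\begin{definition}
An ordering $\tau$ is \emph{close} to $\sigma$ if $\delta_j(\tau)\le2$ for all $j$. The ordering $\sigma$ is \emph{locally optimal} if $b(\tau)\ge b(\sigma)$ for every $\tau$ close to $\sigma$.
\end{definition}

The next lemma moves an arbitrary ordering close to $\sigma$ while keeping many of its inversions. The last step of its proof is an inequality of Diaconis and Graham~\cite{DG}.

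\begin{lemma}
\label{lem:truncate}
For every ordering $\pi$ there is an ordering $\tau$ close to $\sigma$ such that $\Inv(\tau)\subseteq\Inv(\pi)$ and $|\Inv(\tau)|\ge\sum_j\min\{\delta_j(\pi),2\}$.
\end{lemma}

\begin{proof}
Call $j$ a \emph{descent} of $\tau$ if $\tau_j>\tau_{j+1}$. Swapping these two vertices removes one arc from $\Inv(\tau)$, lowers $\delta_j$ by zero or one, and changes no other $\delta_i$.

We claim that if $\tau$ is not close to $\sigma$, then it has a descent $j$ with $\delta_j(\tau)\ge3$. Let $\{p,\dots,q\}$ be a maximal interval of indices on which $\delta_j(\tau)\ge3$; note that $1\le p\le q<n$. By the first formula for $\delta_j$, the inequality $\delta_p>\delta_{p-1}$ forces $\tau_p>p$. By the second, $\delta_q>\delta_{q+1}$ forces $\tau_{q+1}\le q$. If there were no descent in $\{p,\dots,q\}$, we would have $\tau_{q+1}\ge\tau_p+(q+1-p)>q+1$. This proves the claim.

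Starting from $\pi$, swap at such descents until the ordering is close to $\sigma$. The result $\tau$ satisfies $\Inv(\tau)\subseteq\Inv(\pi)$ and $\delta_j(\tau)=\min\{\delta_j(\pi),2\}$ for all $j$. Finally, $|\Inv(\tau)|$ further swaps at descents turn $\tau$ into $\sigma$ and bring every $\delta_j$ to zero. Hence $|\Inv(\tau)|\ge\sum_j\delta_j(\tau)$.
\end{proof}

\begin{lemma}
\label{lem:local}
If $\sigma$ is locally optimal, then some ordered partition whose prefixes are all prefixes of $\sigma$ has weight at most $2\fas(T)$.
\end{lemma}

\begin{proof}
Among the optimal orderings, choose $\pi$ with $|\Inv(\pi)|$ minimum. Let $\cP$ be the ordered partition whose prefixes are the common prefixes of $\sigma$ and $\pi$.

Consider a part $I=\{p+1,\dots,q\}$ of $\cP$ with $|I|\ge2$. It is an interval of both orderings, and $\delta_j(\pi)\ge1$ for each of the $|I|-1$ indices $j$ with $p<j<q$. Suppose that all these values equal $1$. Then the ordering obtained from $\sigma$ by rearranging $I$ as in $\pi$ is close to $\sigma$. By local optimality, $\sigma$ has at most as many backward arcs inside $I$ as $\pi$. So rearranging $I$ in $\pi$ as in $\sigma$ gives an optimal ordering with fewer inverted arcs, contrary to the choice of $\pi$. Thus one of the values is at least $2$, and $\sum_{p<j<q}\min\{\delta_j(\pi),2\}\ge|I|$.

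Summing over these parts, Lemma~\ref{lem:truncate} gives an ordering $\tau$ close to $\sigma$ with $\Inv(\tau)\subseteq\Inv(\pi)$ and $|\Inv(\tau)|\ge|C(\cP)|$. Since $b(\tau)\ge b(\sigma)$, at least half of the arcs in $\Inv(\tau)$ are forward for $\sigma$. These arcs lie in $\Inv(\pi)$, so they are backward for $\pi$. The backward arcs of $\cP$ are backward for both $\sigma$ and $\pi$, so they are distinct from the arcs just counted. Therefore
\[
 \fas(T)=b(\pi)\ge b(\cP)+|C(\cP)|/2=w(\cP)/2.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:2k}
\FAST has a kernel with at most $2k$ vertices, computable in polynomial time.
\end{theorem}

\begin{proof}
Start with any ordering $\sigma$. An ordering is close to $\sigma$ if and only if each of its prefixes arises from a prefix of $\sigma$ by exchanging at most two vertices for vertices outside it. There are $O(n^5)$ such sets. Run the algorithm of Lemma~\ref{lem:path} on this family, keeping only the arcs from $X$ to $Y$ with $|Y\setminus X|=1$. It returns an ordering $\tau$ close to $\sigma$ with $b(\tau)$ minimum. If $b(\tau)<b(\sigma)$, replace $\sigma$ by $\tau$ and repeat. After at most $\binom n2$ replacements, $\sigma$ is locally optimal.

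Now apply Lemma~\ref{lem:path} to the family of prefixes of $\sigma$, and let $\cP$ be the result. If $w(\cP)>2k$, then $\fas(T)>k$ by Lemma~\ref{lem:local}, and we answer \textsc{No}. Otherwise we apply Lemma~\ref{lem:reduce} to $\cP$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We gave an elementary proof that \FAST has a kernel with $(2+\epsilon)k$ vertices, and sharpened the bound to $2k$. The argument of~\cite{BFG} has one by-product that ours lacks, namely a family of arc-disjoint cycles through the reversed arcs; the kernel does not need it. The factor $2$ comes from the threshold in the definition of a sparse partition, and we do not know whether \FAST has a kernel with $ck$ vertices for some $c<2$. It would also be interesting to know whether counting inversions can simplify the kernels for the other dense problems treated in~\cite{PPT}.

\end{document}
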